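\documentclass{ws-ijmpa}

\usepackage[super,compress]{cite}

\begin{document}
\markboth{}{Emergent shear flow and ordinary anisotropic scaling}

\catchline{}{}{}{}{}

\title{Emergent shear flow and ordinary anisotropic scaling in a model of self-organized criticality with isotropic turbulent advection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study the Hwa-Kardar ``running sandpile'' advected by the isotropic Kazantsev-Kraichnan ensemble in the sector $0<\xi<(4-d)/3$, where both the nonlinearity and the advection are relevant. Only a ``restricted'' scaling was known there, in which the ratio $\alpha$ of the diffusivities is dilated together with the coordinates, and the critical dimensions were undetermined. We show that for $\alpha\to0$ the isotropic flow acts as a random shear flow. The limiting model has a third canonical scale and the exact dimensions $\Delta_h=(d-1)/3$, $\Delta_\parallel=(7-d)/[3(1+\xi)]$, $\Delta_\omega=2-\xi\Delta_\parallel$. The expansion of the full model about this limit is governed by operators that are multilocal in the transverse coordinates, the lowest of which has dimension $3-d$. Given the usual continuation of the Hwa-Kardar fixed point to $d=2$ and $3$, it follows that in these dimensions, for sufficiently small $\xi$, the full model obeys ordinary scaling with the above exponents. For $d>3$ the limit is singular: near $d=4$ we exhibit a three-loop contribution that diverges as $\alpha^{-1/2}$.
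\end{abstract}

\section{Introduction\label{sec:Int}}

A sandpile that is fed from above and drained through one side reaches a scale-invariant steady state although no parameter is tuned. Hwa and Kardar\cite{HK,HK1} proposed a coarse-grained equation for this example of self-organized criticality. Its field $h(t,{\bf x})$ is the height of the pile relative to the mean slope. The downhill direction ${\bf n}$ splits the $d$-dimensional coordinate as ${\bf x}={\bf x}_\perp+{\bf n}x_\parallel$.

In an environment moving with velocity ${\bf v}$ the equation reads
\begin{equation}
\partial_t h+({\bf v}\cdot\partial)h=\nu_{\perp0}\,\partial_\perp^2h+\nu_{\parallel0}\,\partial_\parallel^2h-\partial_\parallel h^2/2+f,
\label{eq1}
\end{equation}
where $f$ is a centred Gaussian noise with the correlator $D_0\,\delta(t-t')\,\delta^{(d)}({\bf x}-{\bf x}')$. We draw ${\bf v}$ from the Gaussian Kazantsev-Kraichnan ensemble,\cite{FGV}
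\begin{equation}
\begin{aligned}
\langle v_i(t,{\bf x})v_j(t',{\bf x}')\rangle&=\delta(t-t')\,V_{ij}({\bf x}-{\bf x}'),\\
V_{ij}({\bf r})&=B_0\int_{l>m}\frac{d{\bf l}}{(2\pi)^d}\,\frac{P_{ij}({\bf l})}{l^{d+\xi}}\,e^{{\rm i}{\bf l}\cdot{\bf r}},
\end{aligned}
\label{white}
\end{equation}
with $P_{ij}({\bf l})=\delta_{ij}-l_il_j/l^2$, $0<\xi<2$ and an infrared (IR) cutoff $m$. We write $\varepsilon=4-d$.

The renormalization group (RG) analysis of this problem was performed in Refs.~[\refcite{WeU,AGKS}], where four IR attractive fixed points were found at one loop. Three of them describe ordinary diffusion, passive advection and the pure Hwa-Kardar regime. The fourth, FP4, is attractive for $0<\xi<\varepsilon/3$ and is the only one at which both interactions matter. It lies at $\alpha\equiv\nu_\perp/\nu_\parallel=0$, and the Green functions near it were shown to depend on three variables,
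\begin{equation}
\hat z_1\propto\omega/k_\perp^{2-\xi},\qquad \hat z_2=k_\parallel/k_\perp,\qquad \hat z_3\propto\alpha\,k_\perp^{2\varepsilon/3-2\xi}.
\label{zhat}
\end{equation}
This restricted scaling does not fix the critical dimensions at a given $\alpha$. Ref.~[\refcite{AGKS}] observed that a special dependence on the variables~(\ref{zhat}) would restore ordinary scaling, but found no grounds to expect one. Subsequent work\cite{NS1,NS2} turned to Navier-Stokes velocity fields and left this question open. Flows directed along ${\bf n}$ were studied in Refs.~[\refcite{AK1,Serov}].

The aim of this paper is to show that the special dependence does occur for $d=2$ and $3$. Only the two combinations $\hat z_1\hat z_2^{\,\xi}$ and $\hat z_2^{\,1+\xi}\hat z_3^{-1/2}$ survive in the scaling limit. With $k_\perp$ assigned dimension one, the critical dimensions of $h$, $k_\parallel$ and $\omega$ are
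\begin{equation}
\Delta_h=\frac{d-1}{3},\qquad
\Delta_\parallel=\frac{7-d}{3(1+\xi)},\qquad
\Delta_\omega=\frac{6+(d-1)\xi}{3(1+\xi)}.
\label{main}
\end{equation}
We also show that $d=3$ is the largest dimension in which this regime is stable, and that near $d=4$ perturbation theory around FP4 breaks down at three loops.

These are results of RG theory and not mathematical theorems. The expressions~(\ref{main}) have no higher-order corrections. The stability of the regime is derived for sufficiently small $\xi$, and it relies on the customary continuation of the pure Hwa-Kardar fixed point to $\varepsilon=1,2$. That assumption is stated precisely in Sec.~\ref{sec:exp}.

\section{Renormalization of the limiting model\label{sec:ren}}

Let us embed~(\ref{white}) in a family of ensembles labelled by a parameter $a\ge0$:
\begin{equation}
V^{(a)}_{ij}({\bf r})=B_0\int_{l>m}\frac{d{\bf l}}{(2\pi)^d}\,\frac{a^{n_{ij}}P_{ij}({\bf l})}{l^{d+\xi}}\,
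\exp\left({\rm i}a\,{\bf l}_\perp\cdot{\bf r}_\perp+{\rm i}\,l_\parallel r_\parallel\right).
\label{family}
\end{equation}
Here $n_{ij}$ is the number of longitudinal indices among $i,j$. Every member of the family is incompressible, and $a=1$ is the original problem. The corresponding field theory\cite{Book3} has the action
\begin{equation}
S=\frac12h'D_0h'+h'\left(-\nabla_th+\nu_{\perp0}\partial_\perp^2h+\nu_{\parallel0}\partial_\parallel^2h-\frac12\partial_\parallel h^2\right)+S_{\bf v},
\label{action}
\end{equation}
where $\nabla_t=\partial_t+({\bf v}\cdot\partial)$, integrations are implied, and $S_{\bf v}$ is the Gaussian action for~(\ref{family}).

Independent dilations of $t$, $x_\parallel$ and ${\bf x}_\perp$ map the family into itself, provided that $a{\bf x}_\perp$ is regarded as a longitudinal length. Every quantity therefore has three canonical dimensions, listed in Table~\ref{tab1}. The parameter $a$ enters dimensionless functions through
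\begin{equation}
\alpha=a^2\nu_\perp/\nu_\parallel .
\label{alpha}
\end{equation}
Thus the limit $\alpha\to0$ of the original model, taken at fixed $\nu_\parallel k_\parallel^2/\nu_\perp k_\perp^2$, is the limit $a\to0$ of the family.

\begin{table}[t]
\tbl{Canonical dimensions in the theory~(\ref{action}).}
{\begin{tabular}{ccccccccccc}\toprule
$F$&$h'$&$h$&${\bf v}_\perp$&$D_0$&$B_0$&$\nu_{\parallel0}$&$\nu_{\perp0}$&$a$&$m$&$\mu$\\ \colrule
$d_F^\omega$&$-1$&$1$&$1$&$3$&$1$&$1$&$1$&$0$&$0$&$0$\\
$d_F^\parallel$&$2$&$-1$&$0$&$-3$&$\xi$&$-2$&$0$&$-1$&$1$&$0$\\
$d_F^\perp$&$d-1$&$0$&$-1$&$1-d$&$-2$&$0$&$-2$&$1$&$0$&$1$\\ \botrule
\end{tabular}\label{tab1}}
\end{table}

At $a=0$ we have $v_\parallel=0$ and ${\bf v}_\perp={\bf v}_\perp(t,x_\parallel)$. The integral over ${\bf l}_\perp$ in~(\ref{family}) converges and gives a spectrum proportional to $B_0\,\delta({\bf k}_\perp)|k_\parallel|^{-1-\xi}$ for $|k_\parallel|>m$. This is a random shear flow of the Avellaneda-Majda type,\cite{AM} oriented perpendicularly to those of Refs.~[\refcite{AK1,Serov}]. A steady shear with this orientation was coupled to avalanche dynamics by Diamond and Hahm.\cite{DH} Here the geometry arises by itself: a correlated region of the pile is long and thin, so the velocity differences within it are determined by its length. We call the theory with $a=0$ the limiting model. Whether the Green functions are continuous at $a=0$ is decided in Secs.~\ref{sec:exp} and~\ref{sec:scal}.

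For every $a$ the theory is invariant under transverse rotations and reflections, and under the simultaneous sign change of $x_\parallel$, $v_\parallel$, $h$ and $h'$. Because ${\bf v}$ is white in time, it also keeps the tilt symmetry $h(t,{\bf x})\to h(t,{\bf x}+Ut{\bf n})-U$.\cite{WeU} A uniform velocity ${\bf U}(t)$ can be removed by a change of frame, so ${\bf v}$ enters induced vertices only through $\nabla_t$ or through its gradients.

Power counting in the limiting model must allow for $\delta({\bf k}_\perp)$, as in systems with extended defects.\cite{BC} Erase the velocity lines of a 1-irreducible diagram. It falls into $N$ connected pieces, which we call \emph{blocks}. Let $N_{h'}$, $N_h$, $N_v$ be the numbers of external legs. We use three facts.

(i) Each block conserves transverse momentum separately. This gives $N-1$ additional $\delta$ functions, each of dimension $-(d-1)$.

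(ii) Each block has an external leg $h'$. Indeed, every vertex has a leg $h'$, and a chain of retarded lines followed forward in time cannot close. Hence $N_{h'}\ge N$.

(iii) Each external $h'$ carries a spatial derivative, since both interactions are divergences.

At $d=4$, $\xi=0$ the real index of divergence is therefore
\begin{equation}
\delta'=6+3(N-1)-4N_{h'}-N_h-N_v\le3-N-N_h-N_v .
\label{index}
\end{equation}
For $N=1$, the counterterm $h'\partial_th$ is excluded by (iii). The symmetries then exclude $h'\partial_\parallel h^2$, $h'\partial_\parallel h$ and all terms with ${\bf v}$. Only $h'\partial_\parallel^2h$ and $h'\partial_\perp^2h$ remain.

For $N>1$ the symmetries allow only $(\partial_\parallel H')^2$ and $(\partial_\parallel H')^3$, where $H'=\int d{\bf x}_\perp h'$. The first has a power divergence and no pole. The second requires a charge of its own, but it is first generated at order $D_0^3B_0^3$ and affects neither the one-loop formulas nor the exact relations below. Both are included in the stability analysis of Sec.~\ref{sec:exp}.

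It follows that the fields, $D_0$ and $B_0$ are not renormalized. Table~\ref{tab1} dictates the definition of the charges:
\begin{equation}
\begin{aligned}
\nu_{\parallel0}&=\nu_\parallel Z_\parallel,& D_0&=g\mu^\varepsilon(\nu_\parallel\nu_\perp)^{3/2},\\
\nu_{\perp0}&=\nu_\perp Z_\perp,\qquad& B_0&=w\mu^\xi\,\nu_\perp(\nu_\perp/\nu_\parallel)^{\xi/2}.
\end{aligned}
\label{charges}
\end{equation}
The last relation is where we depart from Refs.~[\refcite{WeU,AGKS}], which use $x_0=B_0/\nu_{\perp0}$. At $a=1$ the bare charges are related by $w_0=x_0\alpha_0^{-\xi/2}$. An expansion in $x_0$ thus contains all powers of $\xi\ln\alpha_0$. They are invisible in the one-loop RG functions, and the use of $w$ sums them.

\section{Fixed point and exact critical dimensions\label{sec:fp}}

Let $\gamma_{\parallel,\perp}=\mu\partial_\mu\ln Z_{\parallel,\perp}$ at fixed bare parameters, and put $\zeta=1+(\gamma_\parallel-\gamma_\perp)/2$. Differentiating~(\ref{charges}) and~(\ref{alpha}) gives
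\begin{equation}
\beta_g=g\left[-\varepsilon+\tfrac32(\gamma_\parallel+\gamma_\perp)\right],\quad
\beta_w=w\,(\gamma_\perp-\xi\zeta),\quad
\beta_\alpha=2\alpha\,(\zeta-1).
\label{betas}
\end{equation}

The constant $Z_\perp$ can be found to all orders. Set $k_\parallel=0$ in $\langle h'h\rangle_{\rm 1-ir}$. The Hwa-Kardar vertex is proportional to $k_\parallel$, so the external $h'$ must sit on an advection vertex. This vertex is the latest one in the diagram, and its velocity line is instantaneous. Any vertex on the retarded chain between the two ends of that line would be integrated over a time interval of zero length. Only the one-loop diagram survives, and it adds to $\nu_{\perp0}$ the eddy diffusivity
\begin{equation}
\nu_t=c_dB_0\,m^{-\xi}/\xi,\qquad c_d=(d-1)/2d .
\label{nut}
\end{equation}
Here and in the RG functions the area of the unit sphere divided by $(2\pi)^d$ is absorbed into the couplings. We may therefore take $Z_\perp=1-c_dw/\xi$. The identity $\gamma_\perp=\beta_w\partial_w\ln Z_\perp$ together with~(\ref{betas}) yields
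\begin{equation}
\gamma_\perp=c_d\,w\,\zeta,\qquad \beta_w=w\,\zeta\,(c_dw-\xi).
\label{betaw}
\end{equation}
Hence $w^*=\xi/c_d$ exactly. This charge is small for small $\xi$ in any dimension.

The shear vertex carries only transverse momentum. At one loop $\gamma_\parallel$ therefore has its pure Hwa-Kardar value $3g/16$,\cite{WeU} and $g^*=32\varepsilon/9-16\xi/3+\dots$. To this order the point $(g^*,w^*)$ coincides with FP4. By~(\ref{betaw}) its stability matrix in the $(g,w)$ plane is triangular. The eigenvalues are $\xi\zeta^*$ and $\varepsilon-3\xi/2+\dots$, and both are positive in the sector considered.

At the fixed point we combine the RG equation with the three equations of canonical scale invariance so as to eliminate $\mu$, $\nu_\parallel$ and $\nu_\perp$. With ${\cal D}_s=s\partial_s$, the result for a Green function $G$ of the limiting model is
\begin{equation}
\left[{\cal D}_{k_\perp}+\Delta_\parallel({\cal D}_{k_\parallel}+{\cal D}_m)+\Delta_\omega{\cal D}_\omega-\Delta_G\right]G=0,
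\label{scal}
\end{equation}
where $\Delta_\parallel=\zeta^*$, $\Delta_\omega=2-\gamma_\perp^*$ and $\Delta_G=d_G^\perp+\Delta_\parallel d_G^\parallel+\Delta_\omega d_G^\omega$. For $g^*,w^*\ne0$ the conditions $\beta_g=\beta_w=0$ become
\begin{equation}
3(\Delta_\omega-\Delta_\parallel)=d-1,\qquad \Delta_\omega+\xi\Delta_\parallel=2 .
\label{two}
\end{equation}
They state that $D_0$ and $B_0$ have zero critical dimension. As for long-range correlated disorder,\cite{WH} the non-renormalization of an amplitude has given an exact relation between exponents.

Solving~(\ref{two}) and using $\Delta_h=\Delta_\omega-\Delta_\parallel$, we obtain~(\ref{main}) and $\Delta_{h'}=d-1+\Delta_\parallel-\Delta_h$. Moreover,
\begin{equation}
\Delta_\parallel-1=\frac{\varepsilon/3-\xi}{1+\xi}.
\end{equation}
The running ratio $\bar\alpha\propto k_\perp^{2(\Delta_\parallel-1)}$ thus tends to zero precisely when $\xi<\varepsilon/3$. At $\xi=0$ the dimensions~(\ref{main}) are those of Hwa and Kardar. At $\xi=\varepsilon/3$ they become $\Delta_\parallel=1$, $\Delta_\omega=2-\xi$, $\Delta_h=1-\xi$, the values for passive advection.\cite{AGKS}

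\section{Expansion of the full model at small $\alpha$\label{sec:exp}}

The decay of $\bar\alpha$ is not sufficient for~(\ref{scal}) to hold in the full model. As explained in the Appendix of Ref.~[\refcite{AGKS}], the scaling functions must also have finite limits at $\alpha=0$. Now $a\to0$ is a short-distance limit for the velocity correlator, whose argument is $a{\bf r}_\perp$. It can therefore be studied by an operator expansion, as is done for the limit $m\to0$ in passive advection.\cite{AAV} We derive the expansion from the Wilson effective action.\cite{Pol}

Integrate out the velocity modes with $l>K$ and the scalar modes with $|k_\parallel|>K$ or $k_\perp>1/\ell$, using smooth cutoffs. The transverse length $\ell\propto K^{-1/\Delta_\parallel}$ is defined by $\bar\nu_\perp/\ell^2=\bar\nu_\parallel K^2$, so that
\begin{equation}
aK\ell=\bar\alpha^{1/2}\ll1 .
\label{small}
\end{equation}
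All eliminated lines are short-ranged in $t$ and $x_\parallel$. In the transverse directions a scalar line has range $\ell$. A velocity line has the much larger range $1/(aK)$, by~(\ref{family}). Each block of a diagram thus collapses to a local operator $F_j$, but different blocks may be far apart. The effective action consists of the vertices
\begin{equation}
\int dt\,dx_\parallel\int\prod_{j=1}^Nd{\bf x}_{\perp j}\;W({\bf x}_{\perp1},\dots,{\bf x}_{\perp N})\prod_{j=1}^NF_j(t,x_\parallel,{\bf x}_{\perp j}).
\label{multi}
\end{equation}
By (ii) and (iii), every induced $F_j$ contains a spatial derivative of $h'$. In the limiting model the kernels $W$ are constants.

Put $\delta_F=\Delta_F-(d-1)$. When $K$ is lowered, a dimensionless kernel is multiplied by $K^\lambda$, where
\begin{equation}
\lambda\,\Delta_\parallel=\sum_{j=1}^N\delta_{F_j}-\Delta_\parallel-\Delta_\omega .
\label{lambda}
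\end{equation}
At $d=4$ the only admissible operators with $\delta_F<3$ are $\partial_ih'$, $h\,\partial_ih'$ and $\partial_i\partial_jh'$. Their critical dimensions are known exactly. For the derivatives of $h'$ they follow from $\Delta_{h'}$. Adding $U_ih\,\partial_ih'$ to the action amounts to a Galilean boost, so $U_i$ scales as $x_i/t$, and this fixes the dimension of $h\,\partial_ih'$. Substituting~(\ref{two}) into~(\ref{lambda}) gives Table~\ref{tab2}. A mixed pair has the mean of the two corresponding exponents. Further derivatives or further blocks increase $\lambda$.

\begin{table}[t]
\tbl{The lowest operators and the exponents of the two-block vertices.}
{\begin{tabular}{ccc}\toprule
$F$&$\delta_F$&$\lambda\Delta_\parallel$ for the pair $(F,F)$\\ \colrule
$\partial_\perp h'$&$\Delta_\parallel-\Delta_h+1$&$3-d$\\
$\partial_\parallel h'$&$2\Delta_\parallel-\Delta_h$&$3-d+2(\Delta_\parallel-1)$\\
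$h\,\partial_\perp h'$&$\Delta_\parallel+1$&$(7-d)/3$\\
$h\,\partial_\parallel h'$&$2\Delta_\parallel$&$(7-d)/3+2(\Delta_\parallel-1)$\\ \botrule
\end{tabular}\label{tab2}}
\end{table}

The remaining operators are covered by the assumption announced in the Introduction. It concerns only the model without advection.

\medskip
\noindent{\bf (H)} \emph{In the dimension considered, the pure Hwa-Kardar model has an IR attractive fixed point. At that point, the admissible operators with canonical $\delta_F\ge3$ satisfy $\delta_F>(\Delta_\parallel+\Delta_\omega)/2$.}
\medskip

\noindent A local operator is marginal when $\delta_F=\Delta_\parallel+\Delta_\omega$. The second part of (H) thus asks only that operators which are marginal or irrelevant at $d=4$ do not drop to half the marginal value. Assumption (H) holds in the $\varepsilon$ expansion, and we continue it to $d=2,3$.

Consider first $a=0$. The block $\partial_\perp h'$ then integrates to zero. All other exponents $\lambda$ with $N\ge2$ are positive at $\xi=0$ if $d<17/5$, the second row of Table~\ref{tab2} giving $\lambda=(17-5d)/(7-d)$. Since $w^*=O(\xi)$, advection displaces an attractive fixed point by a small amount. The fixed point of the limiting model therefore exists and is IR attractive for $d\le3$ and small $\xi$. Its dimensions obey~(\ref{two}), whose derivation did not use the smallness of $g$.

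Now let $a>0$. The parameter enters in two ways. The prefactor $a^{n_{ij}}$ in~(\ref{family}) gives positive powers of $\bar\alpha^{1/2}$. So does the phase $\exp({\rm i}a\,{\bf l}_\perp\cdot{\bf r}_\perp)$ whenever $r_\perp$ is of order $\ell$, by~(\ref{small}). This covers the lines within one block and the modes $l<K$ that remain. The phase cannot be expanded only on lines that join distant blocks.

For $N=2$ these lines depend on the separation through $K\rho$, where $\rho=a({\bf x}_{\perp1}-{\bf x}_{\perp2})$. The flow of the dimensionless kernel at fixed $\rho$ is therefore
\begin{equation}
-K\partial_KW=-\lambda W+\sigma(K\rho)+O(wW,\,W^2).
\label{flow}
\end{equation}
The source $\sigma=O(w)$ is the contribution of linking lines in the shell $l\sim K$. It is a Fourier integral over that shell. Hence it vanishes at infinity and satisfies
\begin{equation}
|\sigma(y)-\sigma(0)|\le M\min(1,|y|),\qquad M=O(w).
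\end{equation}
The limiting model corresponds to $\rho=0$. For $\lambda>0$ its fixed point is $W^*=\sigma(0)/\lambda$, and the linear part of~(\ref{flow}) gives
\begin{equation}
W-W^*=\int_1^\infty\frac{ds}{s^{1+\lambda}}\left[\sigma(sK\rho)-\sigma(0)\right].
\label{sol}
\end{equation}
We have omitted the decaying contribution of the initial condition. Splitting the integral at $s=1/|K\rho|$, we find for $|K\rho|<1$ and $0<\lambda<1$
\begin{equation}
|W-W^*|\le\frac{M}{\lambda(1-\lambda)}\,|K\rho|^{\lambda}.
\label{bound}
\end{equation}
For $\lambda\ge1$ the bound is $O(|K\rho|)$, with a logarithm at $\lambda=1$.

Equation~(\ref{sol}) also shows that $W=O(\xi)$ uniformly in $\rho$. In the equation for $W-W^*$, the omitted terms of~(\ref{flow}) therefore change the exponents by $O(\xi)$, which preserves their positivity. The same argument applies to $N>2$, with several separations.

Finally, let $1/\ell$ be of the order of the external transverse momenta. The Green functions then probe the kernels at separations of order $\ell$. So does the feedback of the kernels on the local couplings, which requires a scalar line between the blocks. At such separations $|K\rho|\sim\bar\alpha^{1/2}$. Each vertex~(\ref{multi}) thus changes the Green functions of the limiting model by a relative amount of order
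\begin{equation}
\bar\alpha^{\lambda/2}\propto k_\perp^{\lambda(\Delta_\parallel-1)},
\label{corr}
\end{equation}
apart from the regular powers of $\bar\alpha^{1/2}$. If $\lambda<0$, the solution of~(\ref{flow}) grows as $|K\rho|^\lambda$, and~(\ref{corr}) becomes a divergence.

For $a>0$ the first row of Table~\ref{tab2} must be retained, because $\partial_\perp h'$ does not integrate to zero against a non-constant kernel. It has the lowest exponent, which changes sign at $d=3$. We next treat this vertex by means of an exact equation.

\section{Scaling regimes in the model with isotropic advection\label{sec:scal}}

We return to $a=1$ and denote the equal-time pair correlation function of $h$ by $C$.

Consider first two points whose separation tends to infinity along a ray not parallel to ${\bf n}$. For $K\sim1/|{\bf x}|$ we have $x_\perp\gg\ell$, so the leading diagrams place the points in different blocks. These diagrams depend on ${\bf x}_\perp$ only through $a{\bf x}_\perp$, which is a longitudinal length. Therefore, for $m|{\bf x}|\ll1$,
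\begin{equation}
C({\bf x})\simeq|{\bf x}|^{-2\Delta_h/\Delta_\parallel}\,\Psi(x_\parallel/|{\bf x}|).
\label{tail}
\end{equation}
This is the covariance of the noise average of $h$ at fixed ${\bf v}$, so its Fourier transform is non-negative. At least two linking lines are needed, because the linear response of $h$ to a shear flow is odd under ${\bf x}_\perp\to-{\bf x}_\perp$. Hence $\Psi=O(\xi^2)$. The Appendix shows that the two-line term is nonzero at leading order in $g$. In the pure Hwa-Kardar model the slow power $2\Delta_h/\Delta_\parallel$ is seen only along ${\bf n}$. Advection spreads it over the other directions.

Next take a mode with $k_\parallel=0$. The nonlinearity drops out of its equation of motion, and the average over the white fields $f$ and ${\bf v}$ can be performed exactly. In the steady state
\begin{equation}
2\nu_{\perp0}k^2C({\bf k})+B_0\int_{l>m}\frac{d{\bf l}}{(2\pi)^d}\,\frac{k_iP_{ij}({\bf l})k_j}{l^{d+\xi}}\left[C({\bf k})-C({\bf k}-{\bf l})\right]=D_0 .
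\label{exact}
\end{equation}
Two regions contribute to the integral.

The region $l\sim k^{\Delta_\parallel}$ is the one described by the limiting model. There $C\propto k^{2\Delta_h-(d-1)-\Delta_\parallel}$, and the integral scales as $k^{2-\xi\Delta_\parallel}C$. It balances $D_0$ if
\begin{equation}
2\Delta_h=d-3+(1+\xi)\Delta_\parallel .
\label{check}
\end{equation}
The dimensions~(\ref{main}) satisfy this relation, which checks them independently of perturbation theory. The first-order values $\Delta_h=1-\varepsilon/3$ and $\Delta_\parallel=1+\varepsilon/3-\xi$, suggested by the variables $\hat z_1$ and $\hat z_2\hat z_3^{-1/2}$, violate it by $\xi(\varepsilon/3-\xi)$.

In the region $l\sim k$, the function $C({\bf k}-{\bf l})$ is the Fourier transform of~(\ref{tail}). Moved to the right-hand side of~(\ref{exact}), this term is a non-negative addition to the noise amplitude. It is the vertex in the first row of Table~\ref{tab2}. Using~(\ref{check}), we obtain
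\begin{equation}
\delta D(k)\propto k^{2-\xi-d+2\Delta_h/\Delta_\parallel}=k^{(3-d)(1-1/\Delta_\parallel)},
\label{dD}
\end{equation}
in agreement with~(\ref{corr}) and with no $O(\xi)$ shift of the exponent. The integral that gives the coefficient converges at small $l$. Indeed, the tail~(\ref{tail}) is driven by a longitudinal current, so its spectrum vanishes at small $l_\parallel$ as $|l_\parallel|^{2-\Delta_\omega/\Delta_\parallel+O(\xi)}$. The coefficient is $O(\xi^3)$, with one power of $\xi$ from the explicit velocity line and two from $\Psi$. There are three cases.

\medskip
\noindent\emph{Dimension $d=2$.} All exponents $\lambda$ are positive, and the scaling functions of the full model tend to those of the limiting model. Equation~(\ref{scal}) holds with $\mu$, $\nu_\parallel$ and $\nu_\perp$ all fixed. The same is true for $2<d<3$. By Table~\ref{tab1}, the amplitudes are determined by $D_0$ and $B_0$:
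\begin{equation}
\begin{aligned}
\langle h(t,{\bf x})\,h(0,{\bf 0})\rangle&\simeq\left(\frac{D_0}{x_\perp^{d-1}}\right)^{2/3}
{\cal F}\left(\frac{x_\parallel}{R},\ \frac{B_0R^\xi\,t}{x_\perp^2},\ mR\right),\\
R^{1+\xi}&=D_0^{1/3}\,x_\perp^{(7-d)/3}/B_0 .
\end{aligned}
\label{final}
\end{equation}
The limit is taken at fixed arguments of ${\cal F}$, with $x_\parallel/R\ne0$. In the momentum representation the scaling variables are
\begin{equation}
\frac{\omega\,|k_\parallel|^\xi}{k_\perp^2}\propto\hat z_1|\hat z_2|^{\xi},\qquad
\frac{|k_\parallel|^{1+\xi}}{k_\perp^{1+\varepsilon/3}}\propto|\hat z_2|^{1+\xi}\,\hat z_3^{-1/2}.
\end{equation}
For $d=2$ the dimensions are
\begin{equation}
\Delta_h=\frac13,\qquad\Delta_\parallel=\frac{5}{3(1+\xi)},\qquad\Delta_\omega=\frac{6+\xi}{3(1+\xi)} .
\end{equation}
The correction due to $w\ne w^*$ decays as $k_\perp^{\xi\Delta_\parallel}$. The leading correction due to $\alpha\ne0$ decays as $k_\perp^{(2-3\xi)/5}$, by~(\ref{dD}).

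\medskip
\noindent\emph{Dimension $d=3$.} The vertex~(\ref{dD}) is marginal and all the others are irrelevant. A $k$-independent $\delta D$ has the form of the original noise, so it only replaces $D_0$ with an effective amplitude $D(k)$. By Table~\ref{tab1}, the amplitude of~(\ref{tail}) at $d=3$ is proportional to $D/B_0$. It is formed at the longitudinal scale $K\sim k$, that is, at the transverse scale $k^{1/\Delta_\parallel}$ in microscopic units. Thus
\begin{equation}
D(k)=D_0+\eta\,D(k^{1/\Delta_\parallel}),\qquad 0\le\eta=O(\xi^3).
\label{rec}
\end{equation}
For small $\xi$ this map is a contraction, and $D(k)\to D_0/(1-\eta)$. The number of iterations grows as $\ln\ln(1/k)$, so the deviation decays as a power of $\ln(1/k)$. Ordinary scaling~(\ref{final}) again holds, with $D_0$ replaced by $D_0/(1-\eta)$ and
\begin{equation}
\Delta_h=\frac23,\qquad\Delta_\parallel=\frac{4}{3(1+\xi)},\qquad\Delta_\omega=\frac{6+2\xi}{3(1+\xi)} .
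\end{equation}

\medskip
\noindent\emph{Dimensions $3<d<4$.} For $\Psi\ne0$ the induced noise~(\ref{dD}) grows in the IR, and the regime~(\ref{main}) can only be transient. Near $d=4$ the second row of Table~\ref{tab2} is negative as well, with $\lambda\simeq-1$. This singularity can be verified without (H). In the Appendix we find that the noise vertex acquires the three-loop term
\begin{equation}
\frac{\delta D_\parallel}{D_0}\simeq A\,g\,w^2\,\alpha^{-1/2+\varepsilon+\xi}\;
\frac{\nu_\parallel k_\parallel^2}{\nu_\perp k_\perp^2}\left(\frac{\mu}{k_\perp}\right)^{\varepsilon+2\xi},\qquad A>0 .
\label{three}
\end{equation}
Along the one-loop trajectory leading to FP4 it grows as $k_\perp^{-(\varepsilon/3-\xi)}$, and it reaches order one at $\bar\alpha\sim\varepsilon^2\xi^4$. However small $\varepsilon$ and $\xi$ may be, the expansion around FP4 therefore fails at sufficiently large scales.

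\section{Conclusion\label{sec:Con}}

We have examined the regime of the Hwa-Kardar model in which the nonlinearity and isotropic rapid-change advection are both relevant. The sandpile becomes so anisotropic that it responds to the flow as to a random shear. This restores a third canonical scale and leads to the exact dimensions~(\ref{main}). For $d=2$ and $3$, the three-variable restricted scaling of Refs.~[\refcite{WeU,AGKS}] reduces to the ordinary scaling~(\ref{final}). The isotropy of the flow remains visible in the tail~(\ref{tail}), whose feedback destabilizes the regime above three dimensions.

Stability was derived under assumption (H) and for sufficiently small $\xi$. The expressions~(\ref{main}) remain exact for as long as the fixed point stays attractive, but we have not shown that it does so up to $\xi=\varepsilon/3$. Particular care is needed for $d=3$ and $\xi\to1/3$, where the second exponent of Table~\ref{tab2} tends to zero. The Kolmogorov value $\xi=4/3$ lies outside the sector studied here.

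The true asymptotic regime for $3<d<4$ remains open. If the induced noise takes over from $D_0$, its marginality would require $3\Delta_h=2$, and the dimensions would stay at their $d=3$ values. We offer this only as a conjecture. It would also be useful to apply the block expansion to the fixed points with an infinite ratio of diffusivities in the Navier-Stokes models.\cite{NS1,NS2}

\appendix
\section{The singular three-loop contribution}

We compute the part of $\langle h'h'\rangle_{\rm 1-ir}$ of order $D_0^2B_0^2$ that is most singular as $\alpha\to0$, with $a=1$. The external frequency, $\nu_\perp k_\perp^2$ and $\nu_\parallel k_\parallel^2$ are taken to be of the same order, and $\varepsilon$, $\xi$ are small.

By~(\ref{index}), a power singularity requires two blocks without external legs $h$. Each such block contains one factor $D_0$ and one Hwa-Kardar vertex, which form a loop. A loop with no velocity leg vanishes, and a loop with one leg vanishes for a shear flow. Both velocity lines must therefore join the two loops. The sum of these diagrams is $k_\parallel^2$ times the spectrum of the current $\langle h^2\rangle_f/2$, calculated in the linear theory to second order in ${\bf v}$.

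In the linear theory $h=(G_0^{-1}+{\bf v}\cdot\partial)^{-1}f$, where $G_0=[E({\bf p})-{\rm i}\omega']^{-1}$ and $E({\bf p})=\nu_\perp p_\perp^2+\nu_\parallel p_\parallel^2$. Expanding to second order, we find that a velocity mode $(\omega,{\bf l})$ changes the space-time average of $\langle h^2\rangle_f$ by $-D_0\chi_{ij}v_iv_j^*$, with
\begin{equation}
\chi_{ij}=\int\frac{d\omega'}{2\pi}\frac{d{\bf p}}{(2\pi)^d}\;p_ip_j\,|G_1|^2\left(2\,{\rm Re}\,G_1G_2-|G_2|^2\right).
\end{equation}
The subscripts $1$ and $2$ refer to the arguments $(\omega',{\bf p})$ and $(\omega'+\omega,{\bf p}+{\bf l})$. Put $Q=(E_1+E_2)/[(E_1+E_2)^2+\omega^2]$. The frequency integrals of the two terms are $Q/(2E_1^2)$ and $Q/(2E_1E_2)$. Since ${\bf v}\cdot{\bf l}=0$, we may symmetrize under ${\bf p}\to-{\bf p}-{\bf l}$, which gives
\begin{equation}
\chi_{ij}=\int\frac{d{\bf p}}{(2\pi)^d}\;p_ip_j\,Q\left(\frac1{2E_1}-\frac1{2E_2}\right)^2 .
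\label{chi}
\end{equation}
This is a positive form, so the diagrams do not cancel.

The relevant velocity modes have $l_\parallel\sim l_\perp\sim k_\perp$. Put $L^2=\nu_\parallel l_\parallel^2$, and measure ${\bf p}_\perp$ in units of $L/\sqrt{\nu_\perp}$ and $p_\parallel$ in units of $L/\sqrt{\nu_\parallel}$. The shift ${\bf l}$ becomes $\pm{\bf n}+O(\alpha^{1/2})$, and the longitudinal components of $\chi_{ij}$ are suppressed by powers of $\alpha$. To leading order
\begin{equation}
\chi_{ij}=\delta^\perp_{ij}\,\nu_\perp^{-(d+1)/2}\nu_\parallel^{-1/2}L^{-\varepsilon}\,\varphi(\omega/L^2).
\end{equation}
Here $\delta^\perp_{ij}\varphi(s)$ is the transverse part of~(\ref{chi}) at $\nu_\perp=\nu_\parallel=1$, ${\bf l}={\bf n}$, $\omega=s$. This integral converges for $2<d<6$. The function $\varphi$ is positive and decays as $|s|^{(d-6)/2}$, so $\Phi=\int\varphi^2\,ds/2\pi$ is finite near $d=4$.

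The external frequency and $E({\bf k})$ are smaller than $L^2$ by a factor of order $\alpha$ and may be neglected inside $\chi$. The momentum ${\bf k}_\perp$ must be kept in the velocity lines. Wick's theorem then gives
\begin{equation}
\delta D_\parallel=\frac{k_\parallel^2D_0^2}{2}\int\frac{d\omega}{2\pi}\frac{d{\bf l}}{(2\pi)^d}\;
\chi_{ij}\,\chi_{i'j'}\,V_{ii'}({\bf l})\,V_{jj'}({\bf k}_\perp-{\bf l}).
\end{equation}
Integrating over $\omega$ and scaling ${\bf l}$ by $k_\perp$, we obtain
\begin{equation}
\delta D_\parallel=\frac{\Phi I}{2}\,D_0^2B_0^2\,\nu_\perp^{-d-1}\nu_\parallel^{-\varepsilon}\;k_\parallel^2\,k_\perp^{-2-\varepsilon-2\xi},
\label{res}
\end{equation}
\begin{equation}
I=\int\frac{d{\bf l}}{(2\pi)^d}\;\frac{|l_\parallel|^{2-2\varepsilon}\;{\rm tr}\left[P^\perp({\bf l})\,P^\perp({\bf e}-{\bf l})\right]}{l^{d+\xi}\,|{\bf e}-{\bf l}|^{d+\xi}} .
\end{equation}
Here ${\bf e}={\bf k}_\perp/k_\perp$, and $P^\perp$ is the restriction of $P_{ij}$ to transverse indices. Both matrices under the trace are non-negative, and the trace is generically nonzero, so $I>0$.

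The integral $I$ converges at ${\bf l}=0$ and ${\bf l}={\bf e}$ if $2\varepsilon+\xi<2$, at $l_\parallel=0$ if $\varepsilon<3/2$, and at infinity for all $\varepsilon,\xi\ge0$. Thus $\Phi I$ is finite and positive at $\varepsilon=\xi=0$. Substituting~(\ref{charges}) into~(\ref{res}) yields~(\ref{three}), where $A$ equals $\Phi I/2$ up to the normalization of the charges.

\begin{thebibliography}{99}

\bibitem{HK} T. Hwa and M. Kardar, {\it Phys. Rev. Lett.} {\bf 62}, 1813 (1989).

\bibitem{HK1} T. Hwa and M. Kardar, {\it Phys. Rev. A} {\bf 45}, 7002 (1992).

\bibitem{FGV} G. Falkovich, K. Gaw\c{e}dzki and M. Vergassola, {\it Rev. Mod. Phys.} {\bf 73}, 913 (2001).

\bibitem{WeU} N. V. Antonov, N. M. Gulitskiy, P. I. Kakin and G. E. Kochnev, Effects of turbulent environment on self-organized critical behavior: Isotropy vs anisotropy, arXiv:2009.00302.

\bibitem{AGKS} N. V. Antonov, N. M. Gulitskiy, P. I. Kakin and M. N. Semeikin, Dimensional transmutation and nonconventional scaling behaviour in a model of self-organized criticality, arXiv:2104.12074.

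\bibitem{NS1} N. V. Antonov, P. I. Kakin, N. M. Lebedev and A. Yu. Luchin, Renormalization group analysis of a self-organized critical system: Intrinsic anisotropy vs random environment, arXiv:2212.01913.

\bibitem{NS2} N. V. Antonov, P. I. Kakin, N. M. Lebedev and A. Yu. Luchin, {\it Nucl. Phys. B} {\bf 1018}, 117035 (2025), arXiv:2505.13040.

\bibitem{AK1} N. V. Antonov and P. I. Kakin, {\it EPJ Web Conf.} {\bf 108}, 02009 (2016).

\bibitem{Serov} N. V. Antonov, N. M. Gulitskiy, P. I. Kakin and V. D. Serov, Effects of turbulent environment and random noise on self-organized critical behavior: Universality vs nonuniversality, arXiv:2005.04756.

\bibitem{Book3} A. N. Vasil'ev, {\it The Field Theoretic Renormalization Group in Critical Behavior Theory and Stochastic Dynamics} (Chapman \& Hall/CRC, Boca Raton, 2004).

\bibitem{AM} M. Avellaneda and A. Majda, {\it Commun. Math. Phys.} {\bf 131}, 381 (1990).

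\bibitem{DH} P. H. Diamond and T. S. Hahm, {\it Phys. Plasmas} {\bf 2}, 3640 (1995).

\bibitem{BC} D. Boyanovsky and J. L. Cardy, {\it Phys. Rev. B} {\bf 26}, 154 (1982).

\bibitem{WH} A. Weinrib and B. I. Halperin, {\it Phys. Rev. B} {\bf 27}, 413 (1983).

\bibitem{AAV} L. Ts. Adzhemyan, N. V. Antonov and A. N. Vasil'ev, {\it Phys. Rev. E} {\bf 58}, 1823 (1998).

\bibitem{Pol} J. Polchinski, {\it Nucl. Phys. B} {\bf 231}, 269 (1984).

\end{thebibliography}

\end{document}
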